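\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}

\begin{document}

\begin{frontmatter}
\title{A short derivation of the bidomain model for\\ bundles of myelinated axons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jerez-Hanckes, Mart\'inez \'Avila, Pettersson and Rybalko that the electric potential in a periodic fascicle of myelinated axons with FitzHugh--Nagumo dynamics is asymptotically described by a bidomain model. A single Gr\"onwall estimate compares the microscopic solution with a smooth approximation of the macroscopic one, and the residual is estimated at each fixed time by a linear argument. Neither two-scale convergence nor uniform bounds on time derivatives of the solutions are needed.
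\end{abstract}

\begin{keyword}
Nerve fascicle, myelinated axons, bidomain model, FitzHugh--Nagumo model, homogenization, stability estimate.
\MSC[2010] 35B27, 35K57, 35K65, 92C30.
\end{keyword}
\end{frontmatter}

\section{Introduction}

A nerve fascicle contains far too many axons for each of them to be resolved in a simulation. The axons cannot be treated separately either, since they interact through the medium that surrounds them. One therefore looks for an averaged description of the whole bundle.

The excitable membrane of an axon is commonly described by the equations of A.~Hodgkin and A.~Huxley \cite{HH}, or by their simplification due to R.~FitzHugh and J.~Nagumo et al.\ \cite{F,N}. For one myelinated axon, homogenization leads to a nonlinear cable equation \cite{JPR}. For cardiac tissue it leads to the bidomain model, obtained formally by J.~Neu and W.~Krassowska \cite{NK}. Its well-posedness is studied in \cite{CS}. The homogenization is justified in \cite{PSC} by time discretization and $\Gamma$-convergence, and in \cite{GK} by two-scale methods.

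A bidomain description of axon bundles was proposed in \cite{MP}, and proved for myelinated axons by C.~Jerez-Hanckes, I.~Mart\'inez \'Avila, I.~Pettersson and V.~Rybalko \cite{JMPR}. Unlike cardiac cells, axons are not connected to one another. Energy estimates then give no control of the transmembrane potential across the bundle, and the cubic ionic current becomes an obstacle. The proof in \cite{JMPR} establishes uniform bounds on the solutions and their time derivatives, describes their two-scale limits in the bulk and on the membrane, and identifies these limits by Minty's method. The extension to random bundles in \cite{PRR} also combines two-scale convergence with Minty's method.

Here we prove the theorem of \cite{JMPR} without extracting any limit from the microscopic solutions. The distance from the solution to an arbitrary comparison function is bounded by one scalar function of time, a convex conjugate of the residual (Lemma~\ref{lm:stab}). We build the comparison function from a smooth approximation of the macroscopic solution. The cubic term in the residual then involves only this explicit function, and what remains is a linear limit at a fixed time (Lemma~\ref{lm:limit}). The disconnected axons are harmless in that limit, because extension by zero commutes with differentiation along them. All five assertions of the theorem follow from the resulting error bound.

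The ingredients are classical. The scheme is that of stability and consistency \cite{LR}, in the form of a relative energy estimate \cite{Da}. Measuring a residual by convex duality is familiar from a posteriori error estimation \cite{Re}, and the oscillating test functions are those of L.~Tartar \cite{MT}. As in \cite{JMPR}, the monotonicity of the cubic is essential. The closest precedents in homogenization that we know of are \cite{PSC}, where estimates uniform in the small parameter reduce the evolution to stationary problems, and \cite{MRT}, where a Gr\"onwall estimate replaces compactness for reaction--diffusion systems with slow diffusion. Our contribution is to arrange these ideas into a short proof for the fascicle.

\section{Microscopic model}

\subsection{Problem setup}

The fascicle occupies $\Omega=(0,L)\times\omega$, where $\omega\subset\mathbb R^2$ is a bounded Lipschitz domain. We write $x=(x_1,x')$, $\Sigma=(0,L)\times\partial\omega$ and $S=\{0,L\}\times\omega$. The cell $Y=[-\frac12,\frac12)\times[-R_0,R_0)^2$ is divided into three Lipschitz domains: the axon $Y_i=[-\frac12,\frac12)\times D_{r_0}$, where $D_{r_0}$ is a disk of radius $r_0<R_0$, the myelin sheath $Y_m$, and the extracellular part $Y_e$. The Ranvier node $\Gamma=\overline{Y_i}\cap\overline{Y_e}$ has positive area.

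Repeating $Y$ periodically and scaling by $\ve$, we obtain in $\Omega$ the intracellular and extracellular sets $\Omega_\ve^i$, $\Omega_\ve^e$, the nodes $\Gamma_\ve$ and the myelin surface $\Gamma_\ve^m$. We make explicit the usual conventions behind the uniform extension operator used in \cite{JMPR}. The sheath stays away from the four faces of $Y$ parallel to the axon, and the periodic repetition $E$ of $Y_e$ is a Lipschitz domain. An axon is kept if the cross section of its column of cells lies in $\omega$, and the other columns are extracellular.

Let $a_i,a_e,c_m,\theta,a,b$ be positive constants, and $I_{ion}(v,g)=\frac13v^3-v-g$. The potential $u_\ve=(u_\ve^i,u_\ve^e)$, its jump $v_\ve=[u_\ve]=u_\ve^i-u_\ve^e$ and the recovery variable $g_\ve$ satisfy, for $0<t<T$,
\begin{equation}\label{eq:micro}
\begin{aligned}
&\operatorname{div}(a_l\nabla u_\ve^l)=0 &&\text{in }\Omega_\ve^l,\ l=i,e,\\
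&\ve\big(c_m\partial_tv_\ve+I_{ion}(v_\ve,g_\ve)\big)=-a_i\nabla u_\ve^i\cdot\nu=-a_e\nabla u_\ve^e\cdot\nu &&\text{on }\Gamma_\ve,\\
&\partial_tg_\ve=\theta v_\ve+a-bg_\ve &&\text{on }\Gamma_\ve,\\
&\nabla u_\ve\cdot\nu=0\ \text{ on }\Gamma_\ve^m,\qquad a_e\nabla u_\ve^e\cdot\nu=J_\ve^e\ \text{ on }\Sigma,\qquad u_\ve=0 &&\text{on }S,\\
&v_\ve(0)=V_\ve^0,\qquad g_\ve(0)=G_\ve^0 &&\text{on }\Gamma_\ve.
\end{aligned}
\end{equation}
The normal $\nu$ points out of the axons on $\Gamma_\ve$ and out of $\Omega$ on $\Sigma$. Put
\[
\kappa=\frac{|\Gamma|}{|Y|},\qquad d\mu_\ve=\ve\,d\sigma\ \text{ on }\Gamma_\ve,\qquad d\mu_0=\kappa\,dx\ \text{ on }\Omega.
\]
For $\ve\ge0$, $\|\cdot\|_{p,\ve}$ is the norm of $L^p(\mu_\ve)$, and $\langle\cdot,\cdot\rangle_\ve$ is the scalar product of $L^2(\mu_\ve)$ or a duality extending it. Limits are taken along an arbitrary sequence $\ve\to0$. Constants $C$ do not depend on $\ve$, and we sum over the repeated index $k=1,2,3$. The assumptions on the data are the following.
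\begin{itemize}
\item[(H1)] $V_\ve^0=V_\ve^i-V_\ve^e$ on $\Gamma_\ve$, where $V_\ve^l\in H^1(\Omega)$ vanish on $S$ and $V_\ve^l\rightharpoonup V^l$ in $H^1(\Omega)$, $l=i,e$. We put $V^0=V^i-V^e$.
\item[(H2)] For some $G^0\in L^2(\Omega)$, we have $\|G_\ve^0\|_{2,\ve}\to\|G^0\|_{2,0}$ and $\langle G_\ve^0,f\rangle_\ve\to\langle G^0,f\rangle_0$ for all $f\in C(\overline\Omega)$.
\item[(H3)] $J_\ve^e\rightharpoonup J^e$ in $L^2((0,T)\times\Sigma)$, and $\partial_tJ_\ve^e$ is bounded in this space.
\end{itemize}
These are the hypotheses of \cite{JMPR}, without an $L^4$ bound on $V_\ve^0$ that we do not need. By (H3), $J_\ve^e\rightharpoonup J^e$ in $H^1(0,T;L^2(\Sigma))$, so that
\begin{equation}\label{eq:J}
\|J_\ve^e(t)\|_{L^2(\Sigma)}\le C,\qquad J_\ve^e(t)\rightharpoonup J^e(t)\ \text{ in }L^2(\Sigma),\qquad\text{for every }t\in[0,T].
\end{equation}

\subsection{Main result}

Let $N_k\in H^1(Y_e)$ be a $Y$-periodic solution of the cell problem
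\begin{equation}\label{eq:cell}
\int_{Y_e}(\mathbf e_k+\nabla N_k)\cdot\nabla\varphi\,dy=0\qquad\text{for all $Y$-periodic }\varphi\in H^1(Y_e),
\end{equation}
and define
\[
a_i^\eff=\frac{|Y_i|}{|\Gamma|}a_i,\qquad (a_e^\eff)_{kl}=\frac1{|\Gamma|}\int_{Y_e}a_e(\delta_{kl}+\partial_lN_k)\,dy.
\]
The matrix $a_e^\eff$ is symmetric and positive definite. Indeed, by \eqref{eq:cell} it is a positive multiple of the Gram matrix of the gradients of $y_k+N_k$, and no nontrivial combination of these functions is constant on the connected set $E$. The macroscopic problem for $u_0=(u_0^i,u_0^e)$, $v_0=u_0^i-u_0^e$ and $g_0$ reads
\begin{equation}\label{eq:macro}
\begin{aligned}
&c_m\partial_tv_0+I_{ion}(v_0,g_0)=a_i^\eff\partial_1^2u_0^i=-\operatorname{div}(a_e^\eff\nabla u_0^e)&&\text{in }\Omega,\\
&\partial_tg_0=\theta v_0+a-bg_0&&\text{in }\Omega,\\
&\kappa\,a_e^\eff\nabla u_0^e\cdot\nu=J^e\ \text{ on }\Sigma,\qquad u_0^i=u_0^e=0&&\text{on }S,\\
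&v_0(0)=V^0,\qquad g_0(0)=G^0&&\text{in }\Omega.
\end{aligned}
\end{equation}

\begin{theorem}\label{th:main}
Assume (H1)--(H3). The solutions of \eqref{eq:micro} converge to the solution of \eqref{eq:macro} as follows, where $\Phi\in C([0,T]\times\overline\Omega)$ is arbitrary:
\begin{itemize}
\item[(i)] $\displaystyle\ve\int_0^T\!\!\int_{\Gamma_\ve}v_\ve\Phi\,d\sigma dt\to\frac{|\Gamma|}{|Y|}\int_0^T\!\!\int_\Omega v_0\Phi\,dxdt$;
\item[(ii)] $\displaystyle\ve\int_{\Gamma_\ve}|v_\ve|^2d\sigma\to\frac{|\Gamma|}{|Y|}\int_\Omega|v_0|^2dx$, uniformly in $t\in[0,T]$;
\item[(iii)] $\displaystyle\ve\int_0^T\!\!\int_{\Gamma_\ve}g_\ve\Phi\,d\sigma dt\to\frac{|\Gamma|}{|Y|}\int_0^T\!\!\int_\Omega g_0\Phi\,dxdt$;
\item[(iv)] $\displaystyle\ve\int_{\Gamma_\ve}|g_\ve|^2d\sigma\to\frac{|\Gamma|}{|Y|}\int_\Omega|g_0|^2dx$, uniformly in $t\in[0,T]$;
\item[(v)] $\displaystyle\int_0^T\!\!\int_{\Omega_\ve^l}|u_\ve^l-u_0^l|^2dxdt\to0$ for $l=i,e$.
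\end{itemize}
\end{theorem}

\begin{remark}
This is Theorem 2.1 of \cite{JMPR}, where (ii) and (iv) are stated for each $t$. In the arXiv version of that paper, the factor $\kappa$ in the condition on $\Sigma$ is missing from the displayed macroscopic system. It is present in the weak formulation derived there, which agrees with ours.
\end{remark}

\subsection{Well-posedness}

We treat both problems at once, letting $\ve=0$ stand for \eqref{eq:macro} and $J_0^e=J^e$. We first record three standard properties of the geometry. A function on $\Omega_\ve^l$ is said to vanish on $S$ if its extension by zero to the infinitely long fascicle belongs to $H^1$.

\begin{lemma}\label{lm:geom}
\begin{itemize}
\item[(a)] $\int f\,d\mu_\ve\to\int f\,d\mu_0$, uniformly for $f$ in a compact subset of $C(\overline\Omega)$.
\item[(b)] If $f\in H^1(\Omega_\ve^i)$ vanishes on $S$, then
\begin{gather*}
\|f\|_{2,\ve}\le C\|f\|_{L^2(\Omega_\ve^i)}+C\ve\|\nabla f\|_{L^2(\Omega_\ve^i)},\\
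\Big|\int f\,d\mu_\ve-\frac{|\Gamma|}{|Y_i|}\int_{\Omega_\ve^i}f\,dx\Big|\le C\ve\|\nabla f\|_{L^2(\Omega_\ve^i)}.
\end{gather*}
\item[(c)] Every $f\in H^1(\Omega_\ve^e)$ vanishing on $S$ has an extension $P_\ve f$ with $\|P_\ve f\|_{H^1(\Omega)}\le C\|\nabla f\|_{L^2(\Omega_\ve^e)}$. The functions $N_k$ have $Y$-periodic extensions in $H^1_{loc}(\mathbb R^3)$, again denoted by $N_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Each full cell has $\mu_\ve$-mass $\kappa|\ve Y|$, and the cut or discarded cells lie within $C\ve$ of $\partial\Omega$. This gives (a). For (b), extend $f$ by zero beyond the bases, rescale the inequality $\|f-\bar f\|_{L^2(\Gamma)}\le C\|\nabla f\|_{L^2(Y_i)}$, where $\bar f$ is the mean over $Y_i$, and sum over the cells. The classical construction for (c) is recalled in the Appendix.
\end{proof}

For $\ve>0$, let $\V_\ve$ consist of the pairs $\phi=(\phi^i,\phi^e)\in H^1(\Omega_\ve^i)\times H^1(\Omega_\ve^e)$ vanishing on $S$. Let $\V_0=H_i\times H_e$, where
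\[
H_i=L^2(\omega;H_0^1(0,L)),\qquad H_e=\{f\in H^1(\Omega):f=0\text{ on }S\}.
\]
We write $[\phi]=\phi^i-\phi^e$, on $\Gamma_\ve$ or in $\Omega$ respectively. These are Hilbert spaces with the scalar products
\begin{align*}
B_\ve(u,\phi)&=\sum_{l=i,e}\int_{\Omega_\ve^l}a_l\nabla u^l\cdot\nabla\phi^l\,dx,\\
B_0(u,\phi)&=\kappa\int_\Omega\big(a_i^\eff\partial_1u^i\,\partial_1\phi^i+a_e^\eff\nabla u^e\cdot\nabla\phi^e\big)\,dx.
\end{align*}
The Friedrichs inequality along the axons and Lemma~\ref{lm:geom}(c) give
\begin{equation}\label{eq:fried}
\|\phi^i\|_{L^2(\Omega_\ve^i)}+\|\phi^e\|_{L^2(\Omega_\ve^e)}+\|\phi^e\|_{L^2(\Sigma)}\le C\|\phi\|_{\V_\ve}.
\end{equation}

Let $X_\ve=\{[\phi]:\phi\in\V_\ve\}$, with the quotient norm. For $\ve>0$, the trace theorem gives $X_\ve\subset L^4(\mu_\ve)$. Since $H_e\subset H_i$, we have $X_0=H_i$. Let $\D$ be the set of functions in $C^\infty(\overline\Omega)$ vanishing near $\overline S$. It is dense in $L^p(\mu_\ve)$ for $p<\infty$, and also in $H_i$, $H_i\cap L^4(\Omega)$ and $H_e$. For the last three spaces, extend across $\Sigma$, contract the support in $x_1$, and mollify.

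Let $\W_\ve$ be the Banach space of functions
\[
v\in L^2(0,T;X_\ve)\cap L^4(0,T;L^4(\mu_\ve))\quad\text{with}\quad\partial_tv\in L^2(0,T;X_\ve')+L^{4/3}(0,T;L^{4/3}(\mu_\ve)).
\]
Reflection at $t=0,T$ and mollification in time show that $C^1([0,T];X_\ve\cap L^4(\mu_\ve))$ is dense in $\W_\ve$. As usual, it follows that $\W_\ve$ embeds continuously in $C([0,T];L^2(\mu_\ve))$, and that $\frac d{dt}\|v\|_{2,\ve}^2=2\langle\partial_tv,v\rangle_\ve$ for $v\in\W_\ve$.

\begin{definition}
For $\ve\ge0$, a solution is a pair $u_\ve\in L^2(0,T;\V_\ve)$, $g_\ve\in C^1([0,T];L^2(\mu_\ve))$ such that $v_\ve=[u_\ve]\in\W_\ve$, the initial conditions and the equation for $g_\ve$ hold, and, for almost every $t$,
\begin{equation}\label{eq:weak}
\langle c_m\partial_tv_\ve+I_{ion}(v_\ve,g_\ve),[\phi]\rangle_\ve+B_\ve(u_\ve,\phi)=\int_\Sigma J_\ve^e\phi^e\,d\sigma
\end{equation}
for all $\phi\in\V_\ve$ with $[\phi]\in L^4(\mu_\ve)$.
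\end{definition}

Existence and uniqueness follow, as in \cite{CS,JMPR}, by reducing the problem to an equation for the jump. We use this case of a theorem of J.-L.~Lions \cite[Chapter 2, Theorem 1.4 and Remark 1.8]{Li}.

\begin{lemma}\label{lm:lions}
Let $U_1,U_2$ be separable reflexive Banach spaces continuously embedded in a Hilbert space $H$, with $U_1\cap U_2$ dense in all three. For $j=1,2$, let $A_j:[0,T]\times U_j\to U_j'$ be continuous, monotone in the second argument, and such that
\[
\|A_j(t,W)\|_{U_j'}\le C\|W\|_{U_j}^{p_j-1},\qquad\langle A_j(t,W),W\rangle\ge c|W|_j^{p_j}.
\]
Here $c>0$, $p_j\ge2$, and $|\cdot|_j$ is a seminorm for which $|\cdot|_j+\|\cdot\|_H$ is an equivalent norm on $U_j$. Then, for $F\in\sum_jL^{p_j'}(0,T;U_j')$ and $W^0\in H$, the problem $W'+A_1(t,W)+A_2(t,W)=F$, $W(0)=W^0$, has exactly one solution in $\bigcap_jL^{p_j}(0,T;U_j)$.
\end{lemma}

Define $q(t)\in\V_\ve$ by $B_\ve(q,\phi)=\int_\Sigma J_\ve^e\phi^e\,d\sigma$. For test functions with $[\phi]=0$, identity \eqref{eq:weak} says that $u_\ve-q$ is the element of least norm with jump $v_\ve-[q]$. Thus $v_\ve$ determines $u_\ve$, and \eqref{eq:weak} becomes
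\[
c_m\partial_tv_\ve+Av_\ve+I_{ion}(v_\ve,g_\ve)=A[q],
\]
where $A:X_\ve\to X_\ve'$ is the Riesz map. Divide by $c_m$, adjoin the equation for $g_\ve$, and pass to $W=(W_1,W_2)=e^{-\lambda t}(v_\ve,g_\ve)$. For large $\lambda$, the linear terms form a bounded coercive operator on $U_1=X_\ve\times L^2(\mu_\ve)$, with $p_1=2$. The cubic term $(e^{2\lambda t}W_1^3/(3c_m),0)$ is monotone on $U_2=L^4(\mu_\ve)\times L^2(\mu_\ve)$, with $p_2=4$ and $|W|_2=\|W_1\|_{4,\ve}$. Lemma~\ref{lm:lions} with $H=L^2(\mu_\ve)^2$ gives a unique solution for every $\ve\ge0$.

\subsection{A priori estimate}

Let $\ve>0$. Consider any $z\in C^1([0,T];\V_\ve)$ and $h\in C^1([0,T];L^2(\mu_\ve))$ with $\partial_th=\theta[z]+a-bh$. The residual of this pair in \eqref{eq:weak} is
\[
R_\ve(t,\phi)=\int_\Sigma J_\ve^e\phi^e\,d\sigma-B_\ve(z,\phi)-\langle c_m\partial_t[z]+I_{ion}([z],h),[\phi]\rangle_\ve,
\]
and we measure it by
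\begin{equation}\label{eq:r}
r_\ve(t)=\sup_{\phi\in\V_\ve}\Big\{R_\ve(t,\phi)-\tfrac12\|\phi\|_{\V_\ve}^2-\tfrac1{12}\|[\phi]\|_{4,\ve}^4\Big\}\ge0.
\end{equation}
As a supremum of continuous functions of $t$, $r_\ve$ is measurable. The next lemma is the only estimate on the microscopic solution that we use.

\begin{lemma}\label{lm:stab}
Let $d_\ve(t)=c_m\|v_\ve-[z]\|_{2,\ve}^2+\|g_\ve-h\|_{2,\ve}^2$. Then
\[
\max_{[0,T]}d_\ve+\int_0^T\|u_\ve-z\|_{\V_\ve}^2\,dt\le C\Big(d_\ve(0)+\int_0^Tr_\ve\,dt\Big),
\]
where $C$ depends only on $c_m$, $\theta$ and $T$.
\end{lemma}

\begin{proof}
Put $\phi=u_\ve-z$, $w=[\phi]$ and $\tilde g=g_\ve-h$. Test \eqref{eq:weak} with $\phi$, and use the inequality $(p^3-q^3)(p-q)\ge\frac14(p-q)^4$ for real $p,q$. This gives
\[
\frac{c_m}2\frac d{dt}\|w\|_{2,\ve}^2+\|\phi\|_{\V_\ve}^2+\tfrac1{12}\|w\|_{4,\ve}^4\le\langle w+\tilde g,w\rangle_\ve+R_\ve(t,\phi).
\]
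By \eqref{eq:r}, the last term is at most $r_\ve+\frac12\|\phi\|_{\V_\ve}^2+\frac1{12}\|w\|_{4,\ve}^4$. Also, $\partial_t\tilde g=\theta w-b\tilde g$ gives $\frac12\frac d{dt}\|\tilde g\|_{2,\ve}^2\le\theta\langle w,\tilde g\rangle_\ve$. Adding the two inequalities, we get $d_\ve'+\|\phi\|_{\V_\ve}^2\le Cd_\ve+2r_\ve$, and Gr\"onwall's lemma applies.
\end{proof}

\section{Derivation of the macroscopic problem}

\subsection{Oscillating test functions}

In this subsection nothing depends on time. For $\psi=(\psi^i,\psi^e)\in\D^2$, define $\psi_\ve\in\V_\ve$ by
\begin{equation}\label{eq:osc}
\psi_\ve^i(x)=\psi^i(x_1,x_\ve'),\qquad\psi_\ve^e(x)=\psi^e(x)+\ve N_k(x/\ve)\,\partial_k\psi^e(x),
\end{equation}
where $x_\ve'$ is the center of the cross section of the axon containing $x$. Since $N_k\in H^1(Y)$ has a trace in $L^4(\Gamma)$, we have
\begin{equation}\label{eq:osc-est}
\|\psi_\ve\|_{\V_\ve}\le C_\psi,\qquad\|[\psi_\ve]-[\psi]\|_{4,\ve}+\sum_{l=i,e}\|\psi_\ve^l-\psi^l\|_{L^2(\Omega_\ve^l)}\le C_\psi\ve.
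\end{equation}

\begin{lemma}\label{lm:limit}
Let $\phi_\ve\in\V_\ve$ satisfy $\|\phi_\ve\|_{\V_\ve}\to s_1<\infty$ and $\|[\phi_\ve]\|_{4,\ve}\to s_2<\infty$. Then there is $\phi\in\V_0$ with $\|\phi\|_{\V_0}\le Cs_1$ and $\|[\phi]\|_{4,0}\le s_2$ such that, along a subsequence,
\begin{itemize}
\item[(a)] $\phi_\ve^e\to\phi^e$ in $L^2(\Sigma)$;
\item[(b)] $\langle f,[\phi_\ve]\rangle_\ve\to\langle f,[\phi]\rangle_0$ for all $f\in C(\overline\Omega)$;
\item[(c)] $B_\ve(\psi_\ve,\phi_\ve)\to B_0(\psi,\phi)$ for all $\psi\in\D^2$.
\end{itemize}
The constant $C$ depends only on the geometry and the conductivities.
\end{lemma}

\begin{proof}
Let $\chi_\ve$ be the indicator of $\Omega_\ve^i$. It converges weakly-$*$ to $\kappa_i=|Y_i|/|Y|$. Since $\chi_\ve$ does not depend on $x_1$, the zero extension $\chi_\ve\phi_\ve^i$ belongs to $H_i$, and $\partial_1(\chi_\ve\phi_\ve^i)=\chi_\ve\partial_1\phi_\ve^i$. Along a subsequence, therefore,
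\[
\chi_\ve\phi_\ve^i\rightharpoonup\kappa_i\phi^i\ \text{ in }H_i,\qquad\widehat\phi_\ve:=P_\ve\phi_\ve^e\rightharpoonup\phi^e\ \text{ in }H^1(\Omega),
\]
and both limits have norm at most $Cs_1$. The second convergence is strong in $L^2(\Omega)$ and in $L^2(\partial\Omega)$, which proves (a). Let $\gamma(y')$ be the indicator of a thin periodic neighborhood of the sides of the squares, disjoint from the axons and sheaths. Then $\gamma(x'/\ve)\widehat\phi_\ve=0$ on $S$. Since $\gamma$ has positive mean, $\phi^e=0$ on $S$, and so $\phi\in\V_0$.

(b) For $f\in C_c^\infty(\Omega)$, apply Lemma~\ref{lm:geom}(b) to $f(\phi_\ve^i-\widehat\phi_\ve)$:
\[
\langle f,[\phi_\ve]\rangle_\ve=\frac\kappa{\kappa_i}\int_\Omega f\chi_\ve(\phi_\ve^i-\widehat\phi_\ve)\,dx+O(\ve)\to\langle f,[\phi]\rangle_0.
\]
By H\"older's inequality and Lemma~\ref{lm:geom}(a), every $f\in C(\overline\Omega)$ satisfies $\limsup|\langle f,[\phi_\ve]\rangle_\ve|\le s_2\|f\|_{4/3,0}$. As $C_c^\infty(\Omega)$ is dense in $L^{4/3}(\Omega)$, this gives $\|[\phi]\|_{4,0}\le s_2$ and extends the convergence to all continuous $f$.

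(c) In the axons, $\nabla\psi_\ve^i=\mathbf e_1\partial_1\psi^i+O(\ve)$. Since $a_i\kappa_i=\kappa a_i^\eff$, the intracellular part of $B_\ve(\psi_\ve,\phi_\ve)$ is
\[
a_i\int_\Omega\partial_1\psi^i\,\partial_1(\chi_\ve\phi_\ve^i)\,dx+O(\ve)\to\kappa\int_\Omega a_i^\eff\partial_1\psi^i\,\partial_1\phi^i\,dx.
\]
Next, put $p_k=\mathbf e_k+\nabla N_k$, so that $\nabla\psi_\ve^e=p_k(x/\ve)\partial_k\psi^e+O(\ve)$ in $L^2(\Omega)$. By \eqref{eq:cell}, the periodic field $\xi_k=a_e\mathbf 1_Ep_k$ is divergence free in $\mathbb R^3$. Its mean is $\kappa a_e^\eff\mathbf e_k$. Take $\zeta\in C_c^\infty(\Omega)$. For small $\ve$, the sets $\Omega_\ve^e$ and $\ve E$ coincide on the support of $\zeta$. Hence
\begin{align*}
\int_{\Omega_\ve^e}\zeta\,a_e\,\partial_k\psi^e\,p_k(x/\ve)\cdot\nabla\phi_\ve^e\,dx&=-\int_\Omega\widehat\phi_\ve\,\xi_k(x/\ve)\cdot\nabla(\zeta\partial_k\psi^e)\,dx\\
&\to\kappa\int_\Omega\zeta\,a_e^\eff\nabla\psi^e\cdot\nabla\phi^e\,dx,
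\end{align*}
because $\widehat\phi_\ve$ converges strongly and $\xi_k(x/\ve)$ weakly in $L^2(\Omega)$. The functions $|p_k(x/\ve)|^2$ converge weakly in $L^1(\Omega)$ to constants. So, by the Cauchy--Schwarz inequality, replacing $\zeta$ by $1$ changes the first and last integrals by at most $C_\psi s_1\|1-\zeta\|_{L^2(\Omega)}+o(1)$. Letting $\zeta\to1$ in $L^2(\Omega)$ proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\emph{Step 1. Smooth approximation of the macroscopic solution.}
Finite sums of products $\alpha(t)f(x)$, with $\alpha\in C^1[0,T]$ and $f\in\D$, are dense in $L^2(0,T;H_e)$. They are also dense in $C^1([0,T];H_i\cap L^4(\Omega))$, and hence in $\W_0$. Choose such sums $\eta_n$, $\psi_n^e$, and functions $\rho_n^0\in\D$, with
\[
\eta_n\to v_0\ \text{ in }\W_0,\qquad\psi_n^e\to u_0^e\ \text{ in }L^2(0,T;H_e),\qquad\rho_n^0\to G^0\ \text{ in }L^2(\Omega).
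\]
Put $\psi_n=(\eta_n+\psi_n^e,\psi_n^e)$, and let $\rho_n$ solve $\partial_t\rho_n=\theta\eta_n+a-b\rho_n$, $\rho_n(0)=\rho_n^0$. Then
\begin{equation}\label{eq:approx}
\psi_n\to u_0\ \text{ in }L^2(0,T;\V_0),\qquad(\eta_n,\rho_n)\to(v_0,g_0)\ \text{ in }C([0,T];L^2(\Omega))^2.
\end{equation}
The continuous functions $j_n=c_m\partial_t\eta_n+I_{ion}(\eta_n,\rho_n)$ converge to $j_0=c_m\partial_tv_0+I_{ion}(v_0,g_0)$ in $L^2(0,T;X_0')+L^{4/3}((0,T)\times\Omega)$. By \eqref{eq:weak} with $\ve=0$, for almost every $t$ and all $\phi\in\V_0$ with $[\phi]\in L^4(\Omega)$,
\begin{equation}\label{eq:R0}
\begin{aligned}
R_0(t,\phi)&:=\int_\Sigma J^e\phi^e\,d\sigma-B_0(\psi_n,\phi)-\langle j_n,[\phi]\rangle_0\\
&=B_0(u_0-\psi_n,\phi)+\langle j_0-j_n,[\phi]\rangle_0\\
&\le\alpha_n(t)\|\phi\|_{\V_0}+\beta_n(t)\|[\phi]\|_{4,0},
\end{aligned}
\end{equation}
with nonnegative functions $\alpha_n\to0$ in $L^2(0,T)$ and $\beta_n\to0$ in $L^{4/3}(0,T)$.

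\medskip
\emph{Step 2. The microscopic residual.}
Fix $n$. Constants $C_n$ and terms $O(\ve)$ may depend on $n$, while $C$ does not. In Lemma~\ref{lm:stab}, take $z=(\psi_n)_\ve$ as in \eqref{eq:osc}, and $h(0)=\rho_n^0$. By \eqref{eq:osc-est}, applied to each term of the finite sum $\psi_n$, the functions $[z]-\eta_n$ and $\partial_t([z]-\eta_n)$ are $O(\ve)$ in $L^4(\mu_\ve)$, uniformly in $t$. So is
\[
h-\rho_n=\theta\int_0^te^{-b(t-\tau)}([z]-\eta_n)\,d\tau.
\]
H\"older's inequality then gives
\begin{equation}\label{eq:Reps}
R_\ve(t,\phi)=\int_\Sigma J_\ve^e\phi^e\,d\sigma-B_\ve(z,\phi)-\langle j_n,[\phi]\rangle_\ve+O(\ve)\|[\phi]\|_{4,\ve}.
\end{equation}
By \eqref{eq:J}, \eqref{eq:fried} and \eqref{eq:osc-est}, this is at most $C_n(\|\phi\|_{\V_\ve}+\|[\phi]\|_{4,\ve})$. Hence $0\le r_\ve(t)\le C_n$. Moreover, if $\phi_\ve$ attains the supremum \eqref{eq:r} to within $\ve$, then both norms of $\phi_\ve$ are bounded.

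Fix $t$ for which \eqref{eq:R0} holds, and take such $\phi_\ve$. Pass to a subsequence along which $r_\ve(t)$ tends to its upper limit and the two norms tend to some $s_1$ and $s_2$. Let $\phi$ be given by Lemma~\ref{lm:limit}. Parts (a)--(c) of that lemma, together with \eqref{eq:J}, give the limits of the three main terms of \eqref{eq:Reps}. Thus $R_\ve(t,\phi_\ve)\to R_0(t,\phi)$ along a further subsequence, and
\[
\limsup_{\ve\to0}r_\ve(t)\le C\alpha_n(t)s_1-\tfrac12s_1^2+\beta_n(t)s_2-\tfrac1{12}s_2^4\le C\big(\alpha_n(t)^2+\beta_n(t)^{4/3}\big).
\]
Since $r_\ve\le C_n$, Fatou's lemma yields
\begin{equation}\label{eq:r-small}
\limsup_{\ve\to0}\int_0^Tr_\ve\,dt\le C\int_0^T\big(\alpha_n^2+\beta_n^{4/3}\big)\,dt.
\end{equation}

\medskip
\emph{Step 3. Conclusion.}
By (H1), the functions $V_\ve^i-V_\ve^e-\eta_n(0)$ are bounded in $H^1(\Omega)$ and converge in $L^2(\Omega)$. Lemma~\ref{lm:geom}(b) gives
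\[
\limsup_{\ve\to0}\|V_\ve^0-\eta_n(0)\|_{2,\ve}\le C\|V^0-\eta_n(0)\|_{2,0}.
\]
Expanding the square and using (H2) and Lemma~\ref{lm:geom}(a), we also get $\|G_\ve^0-\rho_n^0\|_{2,\ve}\to\|G^0-\rho_n^0\|_{2,0}$. Hence $\limsup_{\ve\to0}d_\ve(0)$ tends to zero as $n\to\infty$. Insert this and \eqref{eq:r-small} in Lemma~\ref{lm:stab}, and use \eqref{eq:fried} and \eqref{eq:osc-est}. We obtain
\begin{equation}\label{eq:final}
\begin{aligned}
\lim_{n\to\infty}\limsup_{\ve\to0}\Big(&\max_{[0,T]}\|v_\ve-\eta_n\|_{2,\ve}+\max_{[0,T]}\|g_\ve-\rho_n\|_{2,\ve}\\
&+\sum_{l=i,e}\|u_\ve^l-\psi_n^l\|_{L^2((0,T)\times\Omega_\ve^l)}\Big)=0.
\end{aligned}
\end{equation}
Assertion (v) follows from \eqref{eq:final} and \eqref{eq:approx} by the triangle inequality. By Lemma~\ref{lm:geom}(a), assertions (i)--(iv) hold for each $n$ when both $(v_\ve,g_\ve)$ and $(v_0,g_0)$ are replaced by the continuous pair $(\eta_n,\rho_n)$. By \eqref{eq:final} and \eqref{eq:approx}, the errors made in these two replacements vanish, uniformly in $t$, as first $\ve\to0$ and then $n\to\infty$. This proves the theorem. \qed

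\appendix
\section{Extension operator}

We prove Lemma~\ref{lm:geom}(c) by the standard construction; see \cite{CP,ACDP}. Let $Z=\mathbb R\times(-R_0,R_0)^2$ and $Z_n=Z\cap\{|y_1-n|<\frac32\}$, $n\in\mathbb Z$. The set $Z_0\cap E$ is a Lipschitz domain, so there is a bounded linear extension operator $T_0:H^1(Z_0\cap E)\to H^1(Z_0)$. Subtracting the mean before extending and adding it afterwards, we may assume that $\|\nabla T_0f\|_{L^2(Z_0)}\le C\|\nabla f\|_{L^2(Z_0\cap E)}$. Let $T_n$ be the translates of $T_0$, and put
\[
Pf=\sum_n\zeta_nT_nf,\qquad\zeta_n=\max(0,1-|y_1-n|).
\]
Then $Pf=f$ in $Z\cap E$. In the box $Z\cap\{n<y_1<n+1\}$, we have $Pf=T_nf+\zeta_{n+1}(T_{n+1}f-T_nf)$. The difference in parentheses vanishes on the extracellular part of the box, so Poincar\'e's inequality bounds its $L^2$ norm by that of its gradient. Summing over $n$ gives the scale-invariant estimate $\|\nabla Pf\|_{L^2(Z)}\le C\|\nabla f\|_{L^2(Z\cap E)}$.

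Given $f$ on $\Omega_\ve^e$, extend it by zero beyond the bases and apply the rescaled $P$ in each retained column. Nothing is changed near the sides of the columns, so the result $P_\ve f$ belongs to $H^1(\mathbb R\times\omega)$. It vanishes for $x_1<-3\ve$, and the Friedrichs inequality in $x_1$ completes the estimate. Finally, $P$ commutes with integer shifts in $y_1$, so $PN_k$ is a periodic extension of $N_k$.

\end{document}
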